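\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\sF}{{\sf F}}
\newcommand{\sH}{{\sf H}}
\newcommand{\ha}{{\hat\alpha}}
\newcommand{\hb}{{\hat\beta}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Str}{{\rm Str}\,}

\begin{document}

\begin{center}
{\Large\bf Heisenberg-Euler effective actions in 5D, $\cN=1$\\[2mm]
super Yang-Mills and super Chern-Simons theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute one-loop effective actions of 5D, $\cN=1$ gauge theories on
constant Abelian backgrounds beyond the known $\cW\ln\cW$ approximation.
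For hypermultiplets and for super Yang-Mills theory with any gauge group,
we obtain all powers of the field strength as the superspace integral of
an explicit series in two superconformal invariants. For the Abelian super
Chern-Simons theory we find the one-loop Lagrangian in closed form. It is
homogeneous of degree five in $F/\phi$, and the $\cW\ln\cW$ term reported
earlier for this model is absent at every loop order. That term is generated
in the non-Abelian theory. We determine the one-loop `$F^4$' action for an
arbitrary cubic prepotential and find a new contribution that depends on
the Chern-Simons couplings.
\end{abstract}

\section{Introduction}

On the Coulomb branch of a five-dimensional gauge theory with eight
supercharges, the two-derivative effective action is fixed by a cubic
prepotential that is exact at one loop \cite{IMS}. Terms with more
derivatives carry further information. They enter the scattering of the
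massless multiplets and, in brane realizations, the forces between branes.
They are also a natural source of 5D superconformal invariants.

Kuzenko \cite{K06} derived the induced super Chern-Simons (SCS) action from
a hypermultiplet loop in harmonic superspace. Buchbinder and Pletnev
\cite{BP} went one order further and reported the term
\be\label{WlnW}
c\int d^{13}z\,\cW\ln\cW
\ee
for the hypermultiplet, for super Yang-Mills (SYM) theory and for the
Abelian SCS theory. Here $\cW$ is the Abelian superfield strength, and the
bosonic part of (\ref{WlnW}) contains $F^4/\phi^3$. They posed the problem
of summing all powers of $F$ in terms of superconformal invariants, as
Buchbinder, Kuzenko and Tseytlin had done in four dimensions \cite{BKT}.

Later work in five dimensions stayed at four derivatives. The completion of
(\ref{WlnW}) with sixteen supercharges was constructed in \cite{BIS} and
computed in \cite{BIM}, where the next orders are listed as an open
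problem. Locally supersymmetric $F^4$ invariants were studied in
\cite{Cai}. In six dimensions, an all-order but non-conformal superfield
action is known for $\cN=(1,1)$ SYM theory \cite{BIM6}. The component
determinants of minimally coupled fields in a constant background are
classical \cite{Schw,FT}; see \cite{HK} for a recent treatment in higher
dimensions. To our knowledge, neither the superconformal action asked for in
\cite{BP} nor the effect of a non-Abelian Chern-Simons term on the $F^4$
action has been found.

We obtain three results. First, we solve the problem posed in \cite{BP} for
hypermultiplets and SYM theory. The answer, eq.~(\ref{main}), is a series in
two superconformal invariants with explicit coefficients, whose first term
is (\ref{WlnW}). Second, we compute the one-loop Lagrangian of the Abelian
SCS theory exactly in the field strength, eq.~(\ref{SCS}). It corrects the
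result of \cite{BP} for that model. Third, for any gauge group, matter
content and Chern-Simons couplings, we find the one-loop four-derivative
action
\be\label{F4}
\Gamma_4=\frac1{1536\pi^2}\int d^{13}z\Big\{\sum_w|\cW_w|\ln|\cW_w|
+\sum_{\alpha>0}|\cW_\alpha|\big(10\ln|\cW_\alpha|+6\ln\cZ_\alpha\big)\Big\}.
\ee
The sums run over hypermultiplet weights and positive roots. The superfields
$\cW_w$ and $\cW_\alpha$ are the corresponding masses, and $\cZ_\alpha$ is
the kinetic coefficient of the massive vector multiplet. As in \cite{BKT},
we evaluate determinants on constant backgrounds and then reconstruct the
superfield action.

Section 2 describes the models and the backgrounds. In section 3 we write
the one-loop action of a vector multiplet with Chern-Simons couplings as a
single supertrace and evaluate it for the Abelian SCS theory. Section 4
contains the all-order superconformal actions, and section 5 the derivation
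of (\ref{F4}). Section 6 summarizes the results and their limits.

\section{Review of the 5D, $\cN=1$ models and their constant backgrounds}

\subsection{SYM and SCS theories}

The superspace has coordinates $z=(x^a,\theta^\ha_i)$, with $\ha=1,\dots,4$
and $i=1,2$ \cite{KL}. An Abelian vector multiplet is described by a real
superconformal primary $\cW$ of dimension one, with components $\phi$,
$\psi^i$, $F_{ab}$ and $Y^{ij}$.

The two-derivative action for a compact gauge group is specified by an
invariant polynomial $\cF(\phi)$ of degree at most three. With
$a_{IJ}=\partial_I\partial_J\cF$ and
$C_{IJK}=\partial_I\partial_J\partial_K\cF$, the Lagrangian is \cite{comp}
\begin{align}\label{L}
\cL={}&a_{IJ}\Big(-\tfrac14F^I_{ab}F^{Jab}-\tfrac12D_a\phi^ID^a\phi^J
-\tfrac12\bar\psi^I\slashed D\psi^J+Y^I_{ij}Y^{Jij}\Big)\\
&-C_{IJK}\Big(\tfrac1{24}\varepsilon^{abcde}A^I_aF^J_{bc}F^K_{de}
+\tfrac i8\bar\psi^I\gamma^{ab}F^J_{ab}\psi^K
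+\tfrac i2\bar\psi^{iI}\psi^{jJ}Y^K_{ij}\Big)+\dots\nonumber
\end{align}
The dots stand for the terms completing the non-Abelian Chern-Simons form
and for the Yukawa coupling that gives the gaugini their BPS masses. A
quadratic $\cF$ gives SYM theory, and a homogeneous cubic $\cF$ gives the
superconformal SCS theory. We also allow minimally coupled hypermultiplets
with weights $w$ and bare masses $m_w$.

For a background in the Cartan subalgebra, define
\be
\cW_w=w(\cW)+m_w,\qquad \cW_\alpha=\alpha(\cW),\qquad
\cZ_\alpha=a_{\alpha,-\alpha}(\cW).
\ee
Each is an affine function of $\cW$, so it is itself the strength of an
Abelian vector multiplet. We assume $\cW_w\neq0$, $\cW_\alpha\ne0$ and
$a_{IJ}>0$. Differentiating the invariance condition
$[\epsilon,\phi]^I\partial_I\cF=0$ shows that the derivative of $\cF$ along
a coroot is
\be\label{coroot}
\partial_{\alpha^\vee}\cF\propto\cW_\alpha\cZ_\alpha .
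\ee
For example, for $U(N)$ with
$\cF=\frac1{2g^2}\tr\phi^2+\frac\kappa6\tr\phi^3$,
\be\label{UN}
\cW_{ij}=\cW_i-\cW_j,\qquad
\cZ_{ij}=\frac1{g^2}+\frac\kappa2(\cW_i+\cW_j).
\ee

\subsection{Constant backgrounds}

Throughout the paper the background obeys $\partial_a\cW=0$ and $Y^{ij}=0$.
Let $\theta,\bar\theta$ denote suitably rescaled $\theta_1,\theta_2$. Then
\be\label{bg}
\cW=\phi+\theta^\ha\sF_{\ha\hb}\bar\theta^\hb,\qquad
\sF=-\tfrac i2\gamma^{ab}F_{ab},\qquad \sF_{\ha\hb}=\sF_{\hb\ha}.
\ee
For generic $\sF$ a constant gaugino is produced by a shift of $\theta$ and
$\bar\theta$. It therefore suffices to compare supersymmetric actions on
(\ref{bg}).

Let the nonzero eigenvalues of $F_{ab}$ be $\pm if_1,\pm if_2$. We take a
magnetic field with $f_1\ge f_2\ge0$; electric fields follow by analytic
continuation. The eigenvalues of $\sF$ are $\pm\sqrt{x_+},\pm\sqrt{x_-}$,
where
\be
x_\pm=(f_1\pm f_2)^2,\qquad
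\det\sF=x_+x_-=\tr F^4-\tfrac14(\tr F^2)^2 .
\ee
Normalizations of the superspace measure differ between papers. We fix ours
by
\be\label{meas}
\int d^8\theta\,\cH(\cW^A)=\det\!\big(\sF^A\partial_A\big)\cH(\phi),
\ee
where $A$ labels the Abelian multiplets. In particular, the integral of
$\cW\ln\cW$ is $2\det\sF/\phi^3$.

The field equations of (\ref{L}) on these backgrounds are
$C_{ABC}F^B_{ab}F^{Cab}=0$ and $C_{ABC}F^B\wedge F^C=0$. Together they read
$C_{ABC}\sF^B\sF^C=0$. Let $\sF$ and $\sF_Z$ be the field strengths in
$\cW_\alpha$ and $\cZ_\alpha$. Contracting with a coroot and using
(\ref{coroot}) gives
\be\label{onshell}
\{\sF,\sF_Z\}=0 .
\ee
We impose (\ref{onshell}) in loops of charged vector multiplets, so that
they are gauge independent. It is automatic in SYM theory.

\section{The background field formulation with Chern-Simons couplings}

Determinants are computed in Euclidean space, and $\Gamma_E$ is the
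Euclidean effective action. The symbol $\cL$ always denotes the Minkowski
Lagrangian, $\cL=-\Gamma_E/{\rm Vol}$. Power divergences are dropped, as in
dimensional reduction. There are no one-loop logarithmic divergences in
five dimensions.

\subsection{The operators of the quadratic action}

Fix a root, and let $m$ and $Z$ be the lowest components of $\cW_\alpha$ and
$\cZ_\alpha$. Combine the complex vector and scalar fluctuations into $a_M$,
$M=1,\dots,6$, and set
\be
D_6=im,\qquad[D_a,D_b]=iF_{ab},\qquad\Delta=-D_aD_a+m^2 .
\ee
Expanding (\ref{L}) to second order gives $Z$ times the bosonic operator
\be\label{bos}
\Delta\,\delta_{MN}+D_MD_N-2[D_M,D_N]-H_{MNP}D_P ,
\ee
where $H$ is the self-dual three-form
\be
H_{ab6}=\frac{F^Z_{ab}}Z,\qquad
H_{abc}=\frac i{2Z}\,\varepsilon_{abcde}F^Z_{de}.
\ee
The $H$-term has three sources. Varying $a_{IJ}$ in the Maxwell term mixes
the scalar with $F^Z_{ab}D_aa_b$. The commutator in $F^I_{ab}$ multiplies
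$ZF_{ab}+mF^Z_{ab}$, by (\ref{coroot}), and the second of these terms gives
the part with $P=6$. Finally, the Chern-Simons term gives $H_{abc}$. This is
the structure of the 6D vector-tensor coupling \cite{BSS}.

The gauge-fixing term $Z|D_Ma_M|^2$ removes $D_MD_N$ from (\ref{bos}), and
the ghost operator is $\Delta$. The gaugini form one Dirac spinor in the
adjoint representation. Its $\alpha$-component has $Z$ times the operator
\be\label{fer}
\slashed D+m+\sH,\qquad \sH=\frac{\sF_Z}{2Z},
\ee
and its $(-\alpha)$-component has the transposed
operator.\footnote{The results do not depend on the sign conventions for $H$
and $\sH$. The reflection $x\to-x$ reverses the orientation and leaves the
field strengths unchanged. Under (\ref{onshell}) there is also a rotation
that fixes $\sF$ and reverses $\sH$; for invertible $\sF$ it is
$\exp(\frac{i\pi}2{\rm sign}\,\sF)$. Both operations can be applied to each
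determinant separately.} The auxiliary fields and the constant factors $Z$
contribute only $\delta^5(0)$.

The last two terms of (\ref{bos}) form an operator-valued element of
$so(6)\simeq sl(4)$. On a chiral spinor the generators are
$\Gamma_{ab}=\gamma_{ab}$ and $\Gamma_{a6}=-i\gamma_a$. Using
$\gamma_c\gamma_{ab}=\gamma_{cab}+2\delta_{c[a}\gamma_{b]}$ and the duality
between $\gamma_{abc}$ and $\gamma_{de}$, this element becomes
\be\label{X}
X=-\tfrac14\Gamma_{MN}\big(2[D_M,D_N]+H_{MNP}D_P\big)
=\sF+(m-\slashed D)\sH .
\ee
The same matrix appears on multiplying (\ref{fer}) by $m-\slashed D$:
\be\label{square}
(m-\slashed D)(\slashed D+m+\sH)=\Delta+X .
\ee
The product in the opposite order is, after charge conjugation,
$\Delta-X^T$, where only spinor indices are transposed. This is the
corresponding operator in the representation $\bar{\bf4}$.

\subsection{The one-loop action as a supertrace}

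Below we omit the phases of the Dirac determinants, which give the known
induced Chern-Simons terms \cite{IMS,K06}. A hypermultiplet contains two
complex scalars and one Dirac spinor, so
\be\label{hyp}
\Gamma_E^{h}=2\,\Tr\ln\Delta-\tfrac12\Tr_{\bf4}\ln(\Delta+\sF).
\ee
Let $\hat X$ denote the action of $X$ on the exterior algebra
$\Lambda^\bullet{\mathbb C}^4={\bf1}\oplus{\bf4}\oplus{\bf6}\oplus
\bar{\bf4}\oplus{\bf1}$. The pair of roots $\pm\alpha$ contributes
\[
\Gamma^\alpha_E=\Tr_{\bf6}\ln(\Delta+\hat X)-2\,\Tr\ln\Delta
-2\,\Tr\ln(\slashed D+m+\sH).
\]
Apply (\ref{square}) to one fermionic determinant and the opposite ordering
to the other. This gives
\be\label{master}
\Gamma^\alpha_E=\Str\ln(\Delta+\hat X)-2\,\Gamma_E^{h},
\ee
where odd forms are counted with a minus sign. For a numerical matrix $X$,
the supertrace over $\Lambda^\bullet{\mathbb C}^4$ satisfies
\be\label{str}
{\rm str}\,e^{t\hat X}=\det(1-e^{tX})=t^4\det X+O(t^5).
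\ee
By polarization and induction on the number of factors, a product of fewer
than four generators has zero supertrace. The supertrace of four generators
is then totally symmetric, with ${\rm str}\,\hat X^4=24\det X$.

\subsection{The effective action of the Abelian SCS multiplet}

Consider one Abelian multiplet with $\cF=\kappa\phi^3/6$ and $\phi>0$. The
action depends on $\kappa$ and on the multiplet $V$ only through
$\kappa^{1/3}V$, and the $L$-loop term is proportional to $\kappa^{1-L}$.
Hence, with any background-independent regularization,
\be\label{scal}
\Gamma^{(L)}[tV]=t^{3-3L}\,\Gamma^{(L)}[V].
\ee
The functional (\ref{WlnW}) is homogeneous of degree one, because
$\int d^{13}z\,\cW=0$. Since $3-3L\neq1$, it is not generated at any loop
order. This disagrees with \cite{BP}. The operator used there contains the
mass term $-\cW^2$ of a charged multiplet, whereas the quantum multiplet of
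the Abelian theory is neutral.

We now compute the one-loop term. The multiplet is real and neutral, so its
contribution is half of (\ref{master}) with $\Delta=p^2$ and
$X=-i\slashed p\,\sH$, where $\sH=\sF/2\phi$ now contains the background
field strength. The longitudinal mode decouples for any $\sF$. The result is
therefore gauge independent without use of the field equations.

Write $p_a=|p|n_a$ and $q=F_{ab}n_bF_{ac}n_c$, so that $0\le q\le f_1^2$.
Charge conjugation shows that the spectrum of $\slashed n\sF$ is symmetric
under a change of sign. Moreover,
\[
\tfrac12\tr(\slashed n\sF)^2=2(f_1^2+f_2^2-2q),\qquad
\det(\slashed n\sF)=(f_1^2-f_2^2)^2 .
\]
The eigenvalues of $\slashed n\sF$ are thus $\pm(\nu_1+\nu_2)$ and
$\pm(\nu_1-\nu_2)$, with $\nu_j=\sqrt{f_j^2-q-i0}$. It follows that
\be
\cL=-\frac12\int\!\frac{d^5p}{(2\pi)^5}\,
\ln\frac{p^4\,(p^2+\nu_1^2/\phi^2)(p^2+\nu_2^2/\phi^2)}
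{\prod_\pm\big(p^2+(\nu_1\pm\nu_2)^2/4\phi^2\big)^2}\,.
\ee
The only divergence is linear and has the form $\Lambda\int d^{13}z\ln\cW$.
It breaks scale invariance, and we subtract it. For ${\rm Re}\,\mu\geq0$ the
subtracted radial integral is
$\int_0^\infty dp\,p^4\ln(1+\mu^2/p^2)=\pi\mu^5/5$. Setting
$\delta=f_1^2-f_2^2=\nu_1^2-\nu_2^2$, we get
\be
\cL=-\frac{\langle G\rangle}{120\pi^2\phi^5},
\ee
where $\langle\cdot\rangle$ is the average over $n\in S^4$ and
\[
G=\nu_1^5+\nu_2^5-\tfrac1{16}\sum_\pm(\nu_1\pm\nu_2)^5
=\nu_2^5-\nu_1^5+\tfrac52\delta\nu_1^3-\tfrac58\delta^2\nu_1 .
\]

Let $\rho_1,\rho_2$ be the squared lengths of the projections of $n$ on the
two planes of $F$. They have density $\frac34(1-\rho_1-\rho_2)^{-1/2}$, and
$q=f_1^2\rho_1+f_2^2\rho_2$. Integrating at fixed $q$ gives
\[
\langle G\rangle=\frac3{2\delta}\Big(\frac{I_1}{f_1}-\frac{I_2}{f_2}\Big),
\qquad I_j=\int_0^{f_j^2}dq\,\nu_jG .
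\]
These integrals are elementary. With $\sigma=f_1^2+f_2^2$ and
\[
J=\int_0^{f_2^2}dq\,\nu_1\nu_2
=\frac{\sigma f_1f_2}4-\frac{\delta^2}8\ln\frac{f_1+f_2}{f_1-f_2},
\]
they are
\begin{align*}
I_1&=-\tfrac14f_1^8+\tfrac56\delta f_1^6-\tfrac5{16}\delta^2f_1^4
+\big(\tfrac\sigma8-\tfrac\delta3\big)f_1^3f_2^3
+\tfrac5{16}\delta^2J-\tfrac{5\pi i}{128}\delta^4,\\
I_2&=\tfrac14f_2^8-\big(\tfrac\sigma8-\tfrac\delta2\big)f_1^3f_2^3
+\tfrac5{16}\delta^2J .
\end{align*}
Collecting terms, we obtain the exact one-loop Lagrangian
\begin{align}\label{SCS}
\cL^{(1)}_{SCS}=-\frac1{30720\,\pi^2\phi^5}\Big[
&2(f_1-f_2)^2\big(37f_1^3+89f_1^2f_2+81f_1f_2^2+33f_2^3\big)\nonumber\\
&+\frac{15(f_1^2-f_2^2)^3}{f_1}
\Big(\frac{f_1-f_2}{f_2}\ln\frac{f_1+f_2}{f_1-f_2}-i\pi\Big)\Big].
\end{align}
It has degree five in $F/\phi$, in agreement with (\ref{scal}). It vanishes
on the self-dual background $f_1=f_2$, and for $f_2=0$ it equals
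\[
\Big(-\frac{13}{3840\pi^2}+\frac i{2048\pi}\Big)\frac{f_1^5}{\phi^5}.
\]
The imaginary part comes from the modes with $p^2+\nu_2^2/\phi^2<0$. A
related instability of Maxwell-Chern-Simons theory in an electric field was
found in \cite{NOP}.

To write (\ref{SCS}) in superspace, introduce
$\nabla_{\ha\hb}\propto D^i_{(\ha}D_{\hb)i}$, normalized so that
$\nabla_{\ha\hb}\cW=\sF_{\ha\hb}$ on (\ref{bg}). If
$\cL^{(1)}_{SCS}=\ell(\sF)/\phi^5$, then (\ref{meas}) gives
\be
\Gamma^{(1)}_{SCS}=\frac1{24}\int d^{13}z\,
\frac{\ell(\nabla\cW)}{\cW\,\det(\nabla\cW)} .
\ee
The ratio $\ell/\det\sF$ stays finite as $f_1\to f_2$.

\section{The complete contributions of hypermultiplets and SYM multiplets}

In this section $\cW$ stands for $\cW_w$ or $\cW_\alpha$, with lowest
component $\phi$. For vector multiplets we assume that $\cF$ is quadratic,
so that $\sH=0$ and $X=\sF$.

\subsection{The proper-time representation}

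Put $c(x)=\cosh\sqrt x-1$ and $c_\pm=c(s^2x_\pm)$. Schwinger's kernel
\cite{Schw} is
\[
\langle x|e^{-s\Delta}|x\rangle
=\frac{e^{-s\phi^2}}{(4\pi s)^{5/2}}
\frac{s^2f_1f_2}{\sinh sf_1\sinh sf_2}
=\frac{e^{-s\phi^2}}{(4\pi s)^{5/2}}\,\frac{s^2(x_+-x_-)}{2(c_+-c_-)} .
\]
The spin factors in (\ref{hyp}) and (\ref{master}) are
\[
2-\tfrac12\tr e^{-s\sF}=-(c_++c_-),\qquad
{\rm str}\,e^{-s\hat\sF}=4c_+c_- .
\]
Define
\be\label{omega}
\omega^h(x,y)=\frac{c(x)/x-c(y)/y}{c(x)-c(y)},\qquad
\omega^v(x,y)=\frac{2(x-y)\,c(x)c(y)}{xy\,(c(x)-c(y))}-2\omega^h(x,y).
\ee
The hypermultiplet integrand splits according to
\[
-\frac{(x-y)(c(x)+c(y))}{2(c(x)-c(y))}=-\frac{x+y}2+xy\,\omega^h(x,y).
\]
The first term gives $|\phi|F_{ab}F^{ab}/32\pi^2$. This corresponds to the
known correction $-|\phi|^3/48\pi^2$ to the prepotential \cite{IMS}, and by
(\ref{master}) a pair of roots gives $-2$ times as much. All remaining terms
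are
\be\label{HE}
\cL=\frac{\det\sF}{(4\pi)^{5/2}}\int_0^\infty ds\,s^{1/2}e^{-s\phi^2}\,
\omega(s^2x_+,s^2x_-),
\ee
with $\omega=\omega^h$ for a hypermultiplet and $\omega=\omega^v$ for a pair
of roots. These component formulas are of the standard type \cite{FT}. The
problem is to find their superconformal extension.

It will be convenient to expand $\omega$ in Schur polynomials:
\be\label{schur}
\omega=\sum_{k\ge l\ge0}\omega_{kl}\,\chi_{kl},\qquad
\chi_{kl}(x,y)=\frac{x^{k+1}y^l-x^ly^{k+1}}{x-y}.
\ee
Thus $\omega_{kl}$ is the Taylor coefficient of $x^{k+1}y^l$ in
$(x-y)\,\omega(x,y)$. The first terms are
\begin{align}\label{first}
\omega^h&=\tfrac1{12}-\tfrac1{240}\chi_{10}+\tfrac1{6048}\chi_{20}
+\tfrac1{2880}\chi_{11}+\dots,\nonumber\\
\omega^v&=\tfrac56+\tfrac1{120}\chi_{10}-\tfrac1{3024}\chi_{20}
+\tfrac1{288}\chi_{11}+\dots
\end{align}
We write $\chi_{kl}(\sF)$ for $\chi_{kl}(x_+,x_-)$. These functions form a
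basis of the Lorentz-invariant polynomials in $\sF$. Integration over $s$
gives
\be\label{Lser}
\cL=\frac{\det\sF}{64\pi^2}\sum_{k\geq l\geq 0}
\Big(\frac32\Big)_{2k+2l}\,
\frac{\omega_{kl}\,\chi_{kl}(\sF)}{|\phi|^{3+4k+4l}},
\ee
where $(a)_n=a(a+1)\cdots(a+n-1)$.

\subsection{The superconformal invariants}

The superfield $\nabla_{\ha\hb}\cW$ is not primary. To find a primary, let
$U$ be a scalar primary of dimension $d$. By Lorentz and $SU(2)$ covariance,
an $S$-supersymmetry generator maps $\nabla_{\ha\hb}U$ to a multiple of the
single structure $\varepsilon_{\hat\gamma(\ha}D^i_{\hb)}U$. The coefficient
is linear in $d$ with nonzero slope, because $\{S,D\}$ contains the
dilatation. So $\nabla_{\ha\hb}U$ is primary for exactly one value of $d$.

At that value, $U$ and $\nabla_{\ha\hb}U$ have the same superconformal
Casimir. On a primary of dimension $d$, Lorentz Casimir $C_L$ and isospin
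$j$, its eigenvalue is $d(d-1)+C_L-3j(j+1)$ \cite{BLM}. A two-form has
$C_L=6$. Hence $d(d-1)=(d+1)d+6$, which gives $d=-3$. As a check, the same
argument for the isotriplet vector ($C_L=4$, $j=1$) gives $d=1$, in
agreement with the Bianchi identity of $\cW$.

We conclude that
\be\label{Psi}
\Psi_{\ha\hb}=-\tfrac13\,\cW^2\,\nabla_{\ha\hb}\cW^{-3}
\ee
is a dimensionless primary. Up to a factor, it is the torsion two-form of
the conformally flat supergeometry with compensator $\cW$ \cite{KTM}. It
yields two scalar invariants,
\be
\chi_{10}(\Psi)=\tfrac12\tr\Psi^2,\qquad\chi_{11}(\Psi)=\det\Psi,
\ee
and every $\chi_{kl}(\Psi)$ is a polynomial in them. The full superspace
integral of a scalar primary of dimension one is superconformal \cite{K06b}.
This applies to each functional $\int d^{13}z\,\cW\chi_{kl}(\Psi)$. The
functional (\ref{WlnW}) is also superconformal \cite{BP,K06b}.

\subsection{Evaluation of the Grassmann integrals}

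On the background (\ref{bg}), with $\lambda=\sF\theta$ and
$\bar\lambda=\sF\bar\theta$,
\be\label{Fhat}
\cW^2\Psi_{\ha\hb}=\sF_{\ha\hb}
+\frac2\cW\big(\lambda_\ha\bar\lambda_\hb+\lambda_\hb\bar\lambda_\ha\big).
\ee
Because of the second term, the $\theta$-integral mixes different monomials
in the invariants. We will show that it is diagonal in the basis
(\ref{schur}). By dimensional analysis we may set $\phi=1$.

The Lorentz-invariant tensor $\varepsilon_{\ha\hb}$ does not appear in
(\ref{bg}) or (\ref{Fhat}). These formulas are therefore covariant under all
of $GL(4)$, acting by $\sF\to g^T\sF g$. This allows us to use the method of
Capelli identities \cite{HU}. We need two classical facts \cite{GW}.
\begin{enumerate}
\item[(i)] Polynomials in a symmetric $4\times4$ matrix decompose under
$GL(4)$, without multiplicities, into irreducible spaces $V_\mu$ labelled by
partitions $\mu=(\mu_1,\dots,\mu_4)$. The highest vector of $V_\mu$ is
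$\prod_jM_j^{\mu_j-\mu_{j+1}}$, where $M_j$ is the leading $j\times j$
minor and $\mu_5=0$.
\item[(ii)] The space $V_\mu$ contains an $Sp(4)$ invariant only if
$\mu_1=\mu_2$ and $\mu_3=\mu_4$.
\end{enumerate}

First we show that $\chi_{kl}\in V_{(k,k,l,l)}$. The generating function
\[
\sum_kt^{2k}\chi_{k0}(\sF)=\frac1{(1-t^2x_+)(1-t^2x_-)}
=\frac1{\det(\varepsilon-t\sF)}
\]
is a formal Gaussian average of $\exp(t\,\bar\zeta\sF\zeta)$ over two
commuting spinors $\zeta,\bar\zeta$. So $\chi_{k0}$ is a linear combination
of the polynomials $(\bar\zeta\sF\zeta)^{2k}$. Each of these depends only on
the restriction of $\sF$ to a two-plane. By (i) applied to $GL(2)$, it lies
in the sum of the $V_\mu$ with $\mu_3=\mu_4=0$. The projection of
$\chi_{k0}$ on each $V_\mu$ is $Sp(4)$ invariant, so (ii) leaves only
$\mu=(k,k,0,0)$. The claim now follows from
$\chi_{kl}=(\det\sF)^l\chi_{k-l,0}$.

Next, for a polynomial $P$ define
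\[
T[P](\sF)=\int d^8\theta\,\cW\,P(\Psi),
\]
which is again a polynomial in $\sF$. Changing variables to $g\theta$ and
$g\bar\theta$ gives
\[
T[P](g^T\sF g)=(\det g)^2\,T[P_g](\sF),\qquad P_g(\sF)=P(g^T\sF g).
\]
By (i), $T$ maps $V_\mu$ into $V_{\mu+(1,1,1,1)}=\det\sF\cdot V_\mu$.
Schur's lemma then gives $T[P]=E_\mu\det\sF\cdot P$ for all $P\in V_\mu$,
with a constant $E_\mu$.

To find the constant for $\mu=(k,k,l,l)$, take $P=M_2^{k-l}M_4^l$ and
$\sF_{\ha\hb}=\delta_{\ha\hb}$. Put
$N_j=\sum_{\ha\le j}\theta^\ha\bar\theta^\ha$, so that $\cW=1+N_4$. The
leading $j\times j$ block of (\ref{Fhat}) is $1+2AB^T/\cW$, where
$A=(\theta,-\bar\theta)$ and $B=(\bar\theta,\theta)$ are Grassmann-odd
$j\times2$ matrices. For such matrices
$\det(1+AB^T)=\det(1+B^TA)^{-1}$, and here $B^TA=-N_j{\bf1}_2$. Hence
\[
M_j(\cW^2\Psi)=(1-2N_j/\cW)^{-2}.
\]
In terms of $u=N_2$ and $v=N_4-N_2$, the Grassmann integral is
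$\partial_u^2\partial_v^2$ at the origin. Therefore
\begin{align}\label{E}
E_{kl}&=\partial_u^2\partial_v^2\Big[(1+u+v)^{1-2k-4l}(1-u+v)^{2l-2k}
(1-u-v)^{-2l}\Big]_{u=v=0}\nonumber\\
&=(4k)_3+(4l)_3+16kl\,(16kl-4k+28l-10).
\end{align}
For $l\geq1$ the last bracket is at least $12k+18$. Thus $E_{kl}>0$ for
every $(k,l)\ne(0,0)$. The first values are $E_{10}=120$ and
$E_{20}=E_{11}=720$. Restoring $\phi$, we have shown that
\be\label{cap}
\int d^8\theta\,|\cW|\,\chi_{kl}(\Psi)
=E_{kl}\,\frac{\det\sF\;\chi_{kl}(\sF)}{|\phi|^{3+4k+4l}} .
\ee

\subsection{The superconformal Heisenberg-Euler action}

Comparing (\ref{cap}) with (\ref{Lser}), and using (\ref{meas}) for the term
$k=l=0$, we obtain
\be\label{main}
\Gamma[\cW]=\frac1{64\pi^2}\int d^{13}z\,|\cW|\bigg\{
\frac{\omega_{00}}2\ln|\cW|
+\sum_{\substack{k\ge l\ge0\\k>0}}\Big(\frac32\Big)_{2k+2l}
\frac{\omega_{kl}}{E_{kl}}\,\chi_{kl}(\Psi)\bigg\}.
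\ee
The coefficients are given by (\ref{omega}), (\ref{schur}) and (\ref{E}).
Each term is superconformal off shell. Since no $E_{kl}$ in the sum
vanishes, this is the only power series in $\Psi$ that reproduces
(\ref{Lser}), up to a constant that drops out of the integral.

The Cartan multiplets of SYM theory are free at this order. Apart from the
prepotential terms, the one-loop action for any gauge group and matter
representation is therefore
\be
\Gamma^{(1)}=\sum_w\Gamma^h[\cW_w]+\sum_{\alpha>0}\Gamma^v[\cW_\alpha].
\ee
Through order $F^8$, with $\chi_{kl}=\chi_{kl}(\Psi)$,
\begin{align}\label{expl}
\Gamma^h&=\frac1{1536\pi^2}\int d^{13}z\,|\cW|\Big\{\ln|\cW|
-\frac{\chi_{10}}{320}+\frac{\chi_{20}}{3072}
+\frac{7\chi_{11}}{10240}+\dots\Big\},\nonumber\\
\Gamma^v&=\frac1{1536\pi^2}\int d^{13}z\,|\cW|\Big\{10\ln|\cW|
+\frac{\chi_{10}}{160}-\frac{\chi_{20}}{1536}
+\frac{7\chi_{11}}{1024}+\dots\Big\}.
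\end{align}
The logarithms have the form found in \cite{BP}. In the maximally
supersymmetric combination $\Gamma^v+2\Gamma^h$ the $F^6$ term cancels, as
expected from \cite{FT,BKT}.

Like the usual Heisenberg-Euler expansion, (\ref{main}) is a weak-field
series. At finite field one can use a form in which only Poincar\'e
supersymmetry is manifest:
\begin{align}\label{resum}
\Gamma=\int d^{13}z\bigg\{&\frac{\omega_{00}}{128\pi^2}|\cW|\ln|\cW|
+\frac1{6(4\pi)^{5/2}}\int_{|\cW|}^\infty dr\,(r-|\cW|)^3\nonumber\\
&\times\int_0^\infty ds\,s^{1/2}e^{-sr^2}
\big[\omega(s^2x_+,s^2x_-)-\omega_{00}\big]\bigg\}.
\end{align}
Here $x_\pm$ are built from $\nabla\cW$. Four derivatives with respect to
$\cW$ return (\ref{HE}). The integrals converge for every magnetic field in
the hypermultiplet case, and for $\phi^2>f_1-f_2$ in the vector case.

\section{The leading contribution in the non-Abelian SCS theory}

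We return to a general cubic prepotential, for which $\sH\ne0$. By
(\ref{str}), the expansion of the supertrace in (\ref{master}) starts with
four insertions of $X$. At fourth order in the field strengths we may
replace $D_a$ by commuting momenta $ip_a$. Including the term $-2\Gamma_E^h$
from (\ref{Lser}), the quartic Lagrangian of a pair of roots is
\be\label{L4}
\cL_4=6\int\!\frac{d^5p}{(2\pi)^5}\,
\frac{\det(\sF+\Pi\sH)}{(p^2+m^2)^4}-\frac{\det\sF}{384\pi^2|m|^3},
\qquad\Pi=m-i\slashed p .
\ee

Suppose first that $\sF$ is invertible, and set $R=\sH\sF^{-1}$. By
(\ref{onshell}), $R=\frac12[\sH,\sF^{-1}]$, so $R$ is a linear combination
of the $\gamma_{ab}$. Charge conjugation maps $(\Pi R)^T$ to $-R\Pi$, and
odd powers of $\Pi R$ are therefore traceless. Consequently
\be\label{det}
\det(\sF+\Pi\sH)=\det\sF\,\Big(1-\tfrac12\tr(\Pi R)^2\Big)
+(p^2+m^2)^2\det\sH .
\ee
Since $\gamma_c\gamma_{ab}\gamma_c=\gamma_{ab}$ in five dimensions, the
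angular average of $\tr(\Pi R)^2$ is $(m^2-p^2/5)\,\tr R^2$.

The integrals $J_n=\int\frac{d^5p}{(2\pi)^5}(p^2+m^2)^{-n}$ are
\[
J_2=-\frac{|m|}{16\pi^2},\qquad J_3=\frac1{64\pi^2|m|},\qquad
J_4=\frac1{384\pi^2|m|^3}.
\]
The mixed term in (\ref{det}) is proportional to
$\frac65m^2J_4-\frac15J_3$, which vanishes. We are left with
\be\label{L4res}
\cL_4=\frac{5\det\sF}{384\pi^2|m|^3}
-\frac{3|m|\det\sF_Z}{128\pi^2Z^4}.
\ee
For $\sF=0$ this follows directly from (\ref{L4}). If $\sF$ has a
two-dimensional kernel, then $\sH$ preserves it. We can add to $\sF$ a small
$su(2)$ element on the kernel that anticommutes with $\sH$, so
(\ref{L4res}) holds by continuity.

We now look for a superspace Lagrangian $\cH(\cW_\alpha,\cZ_\alpha)$ with
this component form. The two multiplets can be treated as independent,
because the contribution of the root depends on nothing else. The argument
leading to (\ref{det}) shows that the terms odd in $\sF_Z$ also drop out of
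(\ref{meas}). Matching the three remaining structures with (\ref{L4res})
requires
\be\label{pde}
\partial_m^4\cH=\frac5{384\pi^2|m|^3},\qquad
\partial_m^2\partial_Z^2\cH=0,\qquad
\partial_Z^4\cH=-\frac{3|m|}{128\pi^2Z^4}.
\ee
This system is overdetermined. By scaling, the right side of the middle
equation must be a multiple of $1/(|m|Z^2)$, and any nonzero multiple would
contradict the first equation. The cancellation of the mixed term is thus a
check of supersymmetry. The solution is
\be
\cH=\frac{|\cW_\alpha|}{1536\pi^2}\big(10\ln|\cW_\alpha|+6\ln\cZ_\alpha\big).
\ee
Any two solutions of (\ref{pde}) differ by a polynomial. The one-loop action
has degree one in $\cW_\alpha$ and degree zero in $\cZ_\alpha$. This leaves
only a multiple of $\cW_\alpha$, whose integral vanishes.

It remains to consider the Cartan multiplets. They are massless and neutral,
and their operators are those of section 3.3 with $\sH$ a matrix in the
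Cartan indices. Rescaling $p$ shows that their contribution is homogeneous
of degree five in the field strengths, so it has no quartic term. Adding the
hypermultiplets from (\ref{expl}), we arrive at (\ref{F4}).

The linear divergence dropped from $J_2$ does not depend on $m$. The term
$|\cW_\alpha|\ln\cZ_\alpha$ is non-analytic at $\cW_\alpha=0$, so it cannot
be changed by a counterterm that is regular there. It is superconformal,
because $\cW_\alpha\ln(\cZ_\alpha/|\cW_\alpha|)$ is a primary of dimension
one. In SYM theory $\cZ_\alpha$ is constant and this term integrates to
zero. For the pure $U(N)$ SCS theory, (\ref{UN}) with $1/g^2=0$ and
$\cW_1>\dots>\cW_N>0$ gives
\be
\Gamma_4=\frac1{768\pi^2}\int d^{13}z\sum_{i<j}(\cW_i-\cW_j)
\Big\{5\ln(\cW_i-\cW_j)+3\ln(\cW_i+\cW_j)\Big\}.
\ee
This does not depend on the level, while the $L$-loop term is proportional
to $\kappa^{1-L}$.

\section{Summary}

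We have extended the one-loop effective action of 5D, $\cN=1$ gauge theories
from the $\cW\ln\cW$ term to all powers of a constant field strength. For
hypermultiplets and for SYM theory with any gauge group, the result is the
manifestly superconformal action (\ref{main}), with the finite-field form
(\ref{resum}). It is built from the primary (\ref{Psi}), and its
coefficients follow from the identity (\ref{cap}).

In the Abelian SCS theory, the term $\cW\ln\cW$ is excluded at every loop
order by (\ref{scal}). The one-loop Lagrangian is the non-analytic function
(\ref{SCS}). In non-Abelian theories with Chern-Simons couplings, the
one-loop four-derivative action is (\ref{F4}), which contains the new term
$|\cW_\alpha|\ln\cZ_\alpha$.

These results do not fix terms that vanish on the backgrounds used, namely
those requiring $Y^{ij}\ne0$, space-time derivatives of $\cW$ or, for charged
vector multiplets, a violation of (\ref{onshell}). For a charged vector
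multiplet with Chern-Simons couplings, the terms beyond $F^4$ are determined
by the supertrace (\ref{master}), but we have not summed them in closed
form. Such a sum would be a natural next step.

\end{document}
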